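\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{infthm}{Informal Theorem}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Asymptotically Optimal Welfare with One Price per Good}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller facing fractionally subadditive (XoS) buyers can obtain half of the optimal welfare by posting one price per good. When every good has $k$ copies, prices that change from buyer to buyer obtain a fraction that tends to one with $k$, however many goods there are. In contrast, selling at fixed prices while supplies last was recently shown to guarantee only one half, for every $k$. We show that this gap can be closed without price discrimination. For XoS buyers in adversarial order, a seller who posts one price per good, and sometimes withholds goods that are in stock, obtains a $1-O((\log k/k)^{1/3})$ fraction of the optimum. Every buyer keeps the same fraction of the expected utility that she would get if all goods were offered to her. The bound is independent of the numbers of goods and buyers, and it extends to convex production costs. For unit-demand buyers we obtain $1-O(\sqrt{\log k/k})$, the rate of a static price for a single good, with a withholding rule that ignores the priors, the buyer's identity and the inventory. This second result extends to gross substitutes with bounded demand, and we prove that no such rule suffices for XoS buyers.
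\end{abstract}

\section{Introduction}

A posted price mechanism asks very little of its buyers: they arrive, look at the prices, and take what they like. If all of them are quoted the same prices, then no buyer pays more than another for the same good. Sekar~\cite{Sekar} called such mechanisms \emph{non-discriminatory}, and asked whether a seller with many copies of each good must give up this property in order to perform well. Building on Feldman, Gravin and Lucier~\cite{FGL}, he showed that one price per good yields half of the optimal welfare for XoS buyers, even with convex production costs.

One half is the right target when each good has one copy. With $k$ copies one should hope for much more. A static price for a single good yields a $1-O(\sqrt{\log k/k})$ fraction of the optimum~\cite{HKS}. Chawla, Dang, Huang and Wang~\cite{CDHW} obtained the same rate for XoS buyers and any number of goods, by computing new prices for every buyer. Recent evidence suggests that changing the prices is unavoidable. Huang~\cite{Huang} proved that selling at static prices while supplies last cannot guarantee more than $1/2$ for any $k$, even with unit-demand buyers. Fixing a separate price for each copy in advance cannot guarantee more than $2\sqrt2-2$.

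\begin{quote}
\emph{Can a seller with a large supply approach the optimal welfare, with any number of goods, without ever quoting two different prices for the same good?}
\end{quote}

We prove that he can. The one extra ability he needs is to leave a good off the shelf although it is in stock. The resulting mechanisms are non-discriminatory in the sense of~\cite{Sekar}. Withholding could itself be used to treat some buyers badly, so we also prove that it costs \emph{each} buyer only a vanishing fraction of her expected utility.

\medskip
\noindent\textbf{Market Model.} A seller has $M$ goods with convex production costs, and $N$ buyers draw their valuations independently from known priors. The market has \emph{scale $k$} if the first $k$ copies of each good have equal marginal cost. The basic example is a supply of at least $k$ copies of every good. An adversary chooses the order of arrival. Welfare is the total value of the buyers minus the cost of the copies sold.

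\subsubsection*{Challenges: Stock-outs Move Demand}

The natural prices make the expected demand for each good slightly smaller than its supply. If $k\gg\log M$, then with high probability nothing sells out, and these prices are nearly optimal~\cite{CDHKMS}. With more goods, some do sell out, and their buyers go elsewhere.

Imagine many cheap goods and one precious good, which the buyers of the cheap goods regard as a barely worthwhile fallback. A tiny fraction of stock-outs among the cheap goods can exhaust the precious one before a rare buyer with a very high value arrives. A price high enough to prevent this leaves the precious good unsold when stock-outs happen to be fewer. Effects of this kind drive the lower bound in~\cite{Huang}. Rationing the precious good is no remedy if the seller cannot recognize the high-value buyer.

Our seller instead withholds some of the cheap goods. He adds artificial stock-outs to the real ones in such a way that demand hardly depends on which real ones occurred, and he sets prices for this stabilized demand. The difficulty is to stabilize all goods at once. An XoS buyer may react to one missing good by changing her entire bundle, and every good withheld to correct one disturbance creates another.

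\subsection{Summary of Contributions}

\subsubsection*{Central Result: One Price per Good for XoS Buyers}

\begin{infthm}
In every market of scale $k$ with XoS buyers, some non-discriminatory mechanism obtains a $1-O((\log k/k)^{1/3})$ fraction of the optimal welfare. Each buyer receives at least this fraction of the expected utility that she would have at the posted prices if every good were offered to her.
\end{infthm}

\noindent\textbf{(What does this improve?)} To our knowledge, the best previous guarantee with one price per good and arbitrarily many goods was $1/2$, for every $k$. Our bound tends to one, and so it passes both barriers in~\cite{Huang}. The gain from price discrimination therefore vanishes as the supply grows.

The main tool is a stabilization lemma that holds for arbitrary choice behavior. Its proof hides the real sold-out set among a random number of imaginary ones, and uses a classical identity for random walks to show that little has to be withheld.

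\subsubsection*{A Universal Lottery for Substitutes}

The mechanism above looks at the buyer's prior and at the sold-out set. For substitutes, the following lottery is enough. With probability $1-1/k$, show the buyer everything in stock. Otherwise, draw $\alpha$ uniformly from $[0,1]$ and show each good with probability $\alpha$.

\begin{infthm}
For gross substitutes buyers who want at most $d$ goods each, this lottery and one price per good obtain a $1-O(\sqrt{d\log k/k})$ fraction of the optimum, even if the adversary sees all valuations in advance. For XoS buyers who want at most six goods, no fixed lottery guarantees more than $1-c$ as $k$ grows, where $c>0$ is an absolute constant.
\end{infthm}

For unit-demand buyers, this is the best rate that a static price can achieve even for one good~\cite{CDL,JMZ}. Section~\ref{sec:general} extends the central result to general convex costs and to complements.

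\medskip
\noindent\textbf{Remark: Scope.} We assume that ties have probability zero; Section~\ref{sec:general} treats finitely supported priors. The central result uses a fixed point, and we make no claim about computing its mechanism efficiently. We do not know whether its exponent $1/3$ is optimal. Every online algorithm loses $\Omega(k^{-1/2})$ in the worst case~\cite{HKS}.

\subsection{Related Work}

The closest works are~\cite{Sekar,CDHW,Huang}, discussed above. The paper~\cite{CDHW} also obtains $1-(k/(k+1))^k$ with prices that rise as copies are sold. Chawla, Devanur, Holroyd, Karlin, Martin and Sivan~\cite{CDHKMS} obtain $1-O(\sqrt{\log k/k})$ with static prices when the goods are time slots and each buyer wants any one slot of an interval. They show that overloads rarely cascade if the graph along which buyers are diverted has bounded in-degree. Section~\ref{sec:lottery} follows this idea: our lottery enforces an averaged form of bounded in-degree in every market of substitutes. Pricing with production costs was studied by Blum, Gupta, Mansour and Sharma~\cite{BGMS}, and the role of ties by Hsu et al.~\cite{Hsu}.

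Several of our tools have precedents. Giving each buyer a quota of purchase probability for each good is the approach of Alaei~\cite{Alaei}; in~\cite{CDHW}, such quotas are enforced by changing prices. Feng, Niazadeh and Saberi~\cite{FNS} enforce them by offering random sub-assortments, for revenue and under a substitutability assumption. We must preserve the buyers' utility as well, and XoS demand is not substitutable. Comparing a sold set with independent copies of it is a familiar device in prophet inequalities, for example in~\cite{CC}. The counting in Section~\ref{sec:lottery} is in the spirit of witness trees~\cite{MT}.

\section{Model and Preliminaries}

Let $\I$ be the set of goods. The $n$-th copy of good $g$ costs $c_g(n)\in[0,\infty]$, where $c_g$ is non-decreasing, and $C_g(n)=\sum_{j\le n}c_g(j)$. The market has \emph{scale} $k\ge2$ if $c_g(1)=\dots=c_g(k)<\infty$ for every $g$.

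Buyer $i$ takes at most one copy of each good. Her valuation $v_i:2^\I\to\mathbb{R}_{\ge0}$ is monotone, with $v_i(\emptyset)=0$ and $\E[v_i(\I)]<\infty$. Valuations are independent. We write $\OPT$ for the expected welfare of the best allocation in hindsight.

\begin{description}
\item[XoS valuations] are maxima of non-negative additive functions, called clauses.
\item[$d$-bounded valuations] satisfy $v(A)=\max\{v(B):B\subseteq A,\ |B|\le d\}$ for all $A$.
\item[Gross substitutes valuations] are characterized by the following exchange property~\cite{FY}. For all $A,B$ and $a\in A\setminus B$, there is $Y\subseteq B\setminus A$ with $|Y|\le1$ and
\[
v(A)+v(B)\le v\big((A-a)\cup Y\big)+v\big((B+a)\setminus Y\big).
\]
\end{description}
Unit-demand valuations are $1$-bounded and gross substitutes.

We assume that priors are \emph{generic}: for every vector of positive prices and every offered set, the buyer almost surely has a unique utility-maximizing bundle. This holds, for instance, if the non-zero entries of her clauses have a joint density.

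\subsubsection*{Seller's Mechanism: One Price per Good}

The seller fixes a price $p_g>0$ and a cap $\kappa_g$ for each good, and pays for a copy only when he sells it. Good $g$ is \emph{sold out} once $\kappa_g$ copies have been sold. If buyer $i$ arrives when the sold-out set is $T$, the seller chooses a set $Z\supseteq T$ of \emph{unavailable} goods, and she buys her best bundle in $\I\setminus Z$. We distinguish three ways of choosing $Z$.

\begin{enumerate}
\item \textbf{Plain:} $Z=T$. These are the on the fly mechanisms of~\cite{Sekar}.
\item \textbf{Stationary:} $Z=T\cup Z_i$, where the sets $Z_i$ are drawn independently from one fixed distribution.
\item \textbf{Responsive:} $Z$ is drawn from $Q_i(T)$. Here $Q_i$ is a \emph{rule}, fixed in advance, that assigns to each $T$ a distribution on the supersets of $T$.
\end{enumerate}
A buyer has no influence on what she is offered, so all three are dominant strategy incentive compatible.

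An \emph{adaptive} adversary chooses each arrival knowing the mechanism and everything that has happened so far. A \emph{clairvoyant} adversary also knows all valuations and all of the seller's coins in advance.

\subsubsection*{Profit and Surplus}

Let $u_i(p,Z)$ be the expected utility of buyer $i$ when $Z$ is unavailable, and let $y_{ig}(p,Z)$ be the probability that she then buys $g$. Both are continuous at positive $p$, the latter by genericity and dominated convergence. She buys $g$ only if $v_i(\I)\ge p_g$, so
\begin{equation}\label{eq:markov}
y_{ig}(p,Z)\le \E[v_i(\I)]/p_g .
\end{equation}
Let $\pi_g(p_g)=\max_{n\ge0}\,(p_gn-C_g(n))$. Splitting the welfare of any allocation into surplus and profit at prices $p$ gives
\begin{equation}\label{eq:dual}
\OPT\le\sum_i u_i(p,\emptyset)+\sum_g\pi_g(p_g).
\end{equation}

When proving welfare guarantees, we assume that $c_g(1)>0$ and that $c_g(n)=\infty$ for $n>\max(k,N)$. The second assumption does not change $\OPT$. For the first, add $\tau>0$ to every marginal cost. This lowers $\OPT$ by at most $\tau MN$, and the true welfare of a mechanism is at least its welfare under the higher costs. For small $\tau$, the difference is absorbed by our error terms.

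\section{A Responsive Mechanism for XoS Buyers}\label{sec:xos}

\begin{theorem}\label{thm:main}
For every market of scale $k$ with XoS buyers, there is a responsive mechanism with prices $p$ such that, against every adaptive adversary,
\begin{enumerate}
\item the expected welfare is at least $(1-\lambda)\OPT$, and
\item the expected utility of each buyer $i$ is at least $(1-\lambda)\,u_i(p,\emptyset)$.
\end{enumerate}
Here $\lambda=O((\log k/k)^{1/3})$, and the implied constant is absolute.
\end{theorem}

The proof has two parts. First we fix the prices and design a rule for one buyer. The rule keeps her purchase probabilities below fixed quotas whatever is sold out, and nearly fills the quotas if stock-outs are rare. Then we find prices at which the quotas add up to slightly less than the supply.

Fix $0<\eps\le1/2$ and $0<\rho<1$, and put
\begin{equation}\label{eq:eta}
\eta=\frac{2\ln(2e/\eps)}{\ln(1/\rho)} .
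\end{equation}
A random subset of $\I$, or its law, is \emph{$\rho$-sparse} if it contains each good with probability at most $\rho$. No independence between goods is assumed.

\subsubsection*{Framework, Part 1: Stabilizing the Demand of One Buyer}

A random walk with negative drift can be positive at a given time with constant probability, if its steps have heavy tails. The next lemma says that this can happen at only a few scales of time.

\begin{lemma}\label{lem:walk}
Let $\xi_1,\xi_2,\dots$ be i.i.d., with $\xi_1\ge-1$ and $\E[\xi_1]\le-\theta<0$. Let $S_s=\xi_1+\dots+\xi_s$. Then
\[
\sum_{s\ge1}\frac{\Pr[S_s>0]}{s}\le\ln\frac1\theta .
\]
\end{lemma}

\begin{proof}
By the Sparre Andersen identity~\cite[Section XII.7]{Feller}, the sum equals $-\ln\Pr[S_s\le0\text{ for all }s\ge1]$. The averages $1+S_s/s$ form a non-negative reverse martingale with mean at most $1-\theta$. By Doob's maximal inequality, the probability that one of them exceeds $1$ is at most $1-\theta$.
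\end{proof}

Let $y_g:2^\I\to[0,1]$, for $g\in\I$, be any functions such that $y_g(Z)=0$ whenever $g\in Z$. For a rule $Q$, write
\[
Y^Q_g(T)=\E_{Z\sim Q(T)}[y_g(Z)] .
\]
We would like the average of $Y^Q_g$ under a sparse law to be close to its maximum. We first achieve this against an opponent who announces, for each good $g$, a law $\mu_g$ on which he expects $Y^Q_g$ to be large.

\begin{lemma}[Stabilization]\label{lem:ghost}
Let $\nu_1,\nu_2$ be $\rho$-sparse laws, and let $(\mu_g)_{g\in\I}$ be arbitrary laws on $2^\I$. There is a rule $Q$ with the following properties.
\begin{enumerate}[(i)]
\item If $T\sim\nu_1$ and $Z\sim Q(T)$, then $Z$ contains each good with probability at most $\eta$.
\item For every good $g$, we have $\E_{T\sim\nu_2}[Y^Q_g(T)]\ge(1-\eps)\,\E_{T\sim\mu_g}[Y^Q_g(T)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu=(\nu_1+\nu_2)/2$, which is $\rho$-sparse. For $T$ in the support of $\nu$, define
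\[
\xi_g(T)=\frac{(1-\eps)\mu_g(T)-\nu_2(T)}{2\nu(T)} .
\]
Then $\xi_g\ge-1$ and $\E_{T\sim\nu}[\xi_g(T)]\le-\eps/2$. Let $n=\lfloor1/\rho\rfloor$ and $H=\sum_{s=1}^n1/s$, so that $H\ge\ln(1/\rho)$.

If $\nu(T)=0$, the rule outputs $Z=\I$. Otherwise it draws $s\in\{1,\dots,n\}$ with probability $1/(sH)$, sets $T_1=T$, and draws $T_2,\dots,T_s$ independently from $\nu$. It outputs
\[
Z=T_1\cup\dots\cup T_s\cup\Big\{g:\ \sum_{j=1}^s\xi_g(T_j)>0\Big\}.
\]

Consider the experiment in which $T\sim\nu$. Given $s$, the sets $T_1,\dots,T_s$ are i.i.d. By Lemma~\ref{lem:walk},
\[
\Pr[g\in Z]\le\sum_{s=1}^n\frac{s\rho+\Pr\big[\sum_{j\le s}\xi_g(T_j)>0\big]}{sH}
\le\frac{1+\ln(2/\eps)}{H}\le\frac\eta2 .
\]
Since $\nu_1\le2\nu$ pointwise, this proves (i).

For (ii), note that $Y_g^Q$ vanishes outside the support of $\nu$, and that $Z$ is a symmetric function of $T_1,\dots,T_s$. Hence, in the same experiment,
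\[
(1-\eps)\,\E_{\mu_g}[Y^Q_g]-\E_{\nu_2}[Y^Q_g]
=2\,\E\big[\xi_g(T_1)\,y_g(Z)\big]
=2\,\E\Big[\frac1s\sum_{j=1}^s\xi_g(T_j)\cdot y_g(Z)\Big].
\]
Whenever the inner sum is positive, we have $g\in Z$ and so $y_g(Z)=0$. The last expectation is therefore at most zero.
\end{proof}

The next lemma is the only place where we use the XoS property.

\begin{lemma}\label{lem:robust}
Suppose that $Z$ is independent of $v_i$ and contains each good with probability at most $\eta$. Then $\E[u_i(p,Z)]\ge(1-\eta)\,u_i(p,\emptyset)$.
\end{lemma}

\begin{proof}
Fix $v_i$. Let $A$ be her best bundle in $\I$, and let $a$ be a clause with $a(A)=v_i(A)$. Then $a_g\ge p_g$ for all $g\in A$, since otherwise dropping $g$ would raise her utility. The bundle $A\setminus Z$ gives utility at least $\sum_{g\in A\setminus Z}(a_g-p_g)$. Each term is present with probability at least $1-\eta$.
\end{proof}

The minimax theorem now gives one rule that works against all sparse laws. This is what will make the mechanism independent of the arrival order.

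\begin{lemma}\label{lem:buyer}
Fix a buyer $i$, positive prices $p$, and weights $w\in\mathbb{R}_{\ge0}^\I$. Put $y_g=y_{ig}(p,\cdot)$. There are a rule $Q$ and quotas $x_g\in[0,\E[v_i(\I)]/p_g]$ such that
\begin{align}
Y^Q_g(T)&\le x_g&&\text{for all $g$ and all $T\subseteq\I$},\label{eq:quota}\\
\E_{T\sim\nu}\,\E_{Z\sim Q(T)}[u_i(p,Z)]&\ge(1-\eta)\,u_i(p,\emptyset)&&\text{for all $\rho$-sparse $\nu$},\label{eq:util}\\
\sum_gw_g\,\E_{T\sim\nu}[Y^Q_g(T)]&\ge(1-\eps)\sum_gw_gx_g&&\text{for all $\rho$-sparse $\nu$}.\label{eq:fill}
\end{align}
\end{lemma}

\begin{proof}
The rules form a product of finitely many simplices. For $\rho$-sparse $\nu_1,\nu_2$ and arbitrary $\mu=(\mu_g)_g$, consider the affine functions
\begin{align*}
A_{\nu_1}(Q)&=\E_{T\sim\nu_1}\,\E_{Z\sim Q(T)}[u_i(p,Z)]-(1-\eta)\,u_i(p,\emptyset),\\
B_{\nu_2,\mu}(Q)&=\sum_gw_g\Big(\E_{\nu_2}[Y^Q_g]-(1-\eps)\,\E_{\mu_g}[Y^Q_g]\Big).
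\end{align*}
Each of these two families is convex and compact. So the convex hull of their union is compact, and its members have the form $\beta A_{\nu_1}+(1-\beta)B_{\nu_2,\mu}$ with $\beta\in[0,1]$. By Lemmas~\ref{lem:ghost} and~\ref{lem:robust}, every member is non-negative at some rule. By the minimax theorem, there is one rule $Q$ at which all members are non-negative. This gives \eqref{eq:util}.

Set $x_g=\max_TY^Q_g(T)$. Then \eqref{eq:quota} holds, and $x_g$ lies in the stated range by \eqref{eq:markov}. Taking each $\mu_g$ to be a point mass at a set attaining this maximum gives \eqref{eq:fill}.
\end{proof}

\subsubsection*{Framework, Part 2: Prices that Clear the Quotas}

The quotas depend on the prices and on the weights, and the weight of a good should be its profit per copy. A standard equilibrium argument makes these choices consistent.

\begin{lemma}\label{lem:prices}
Let $V<\infty$. Suppose that each pair of positive prices $p$ and non-negative weights $w$ is assigned a non-empty convex set $X(p,w)\subseteq\prod_g[0,V/p_g]$, and that $X$ has a closed graph. Then there are $p$, $w$, $x\in X(p,w)$ and integer caps $\kappa_g\ge k$ such that, for every good $g$,
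\begin{enumerate}[(a)]
\item $x_g\le(1-\eps)\kappa_g$;
\item $w_gx_g=(1-\eps)\pi_g(p_g)$;
\item $p_gn-C_g(n)\ge(1-1/k)\,w_gn$ for $0\le n\le\kappa_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_g\ge k$ be the last copy of $g$ with finite cost, and extend $C_g$ to $[0,n_g]$ by linear interpolation. Choose $P$ larger than $2V/k$ and than every $c_g(1)$. Consider the triples $(p,q,x)$ with
\[
p_g\in[c_g(1),P],\qquad q_g\in[k,n_g],\qquad x_g\in[0,V/c_g(1)],
\]
and put $w_g=\pi_g(p_g)/q_g$, a continuous function of the triple. By Kakutani's theorem, some triple satisfies $x\in X(p,w)$ and, for all $g$,
\[
q_g\in\argmax_{t\in[k,n_g]}\,\big(p_gt-C_g(t)\big),\qquad
p_g\in\argmax_{t\in[c_g(1),P]}\,t\,\big(x_g-(1-\eps)q_g\big).
\]
Set $\kappa_g=\lceil q_g\rceil$.

If $x_g>(1-\eps)q_g$, then $p_g=P$ and $x_g\le V/P<k/2\le(1-\eps)q_g$, a contradiction. This proves (a). If $x_g=(1-\eps)q_g$, then (b) is immediate. If $x_g<(1-\eps)q_g$, then $p_g=c_g(1)$, and both sides of (b) are zero.

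Since $p_g\ge c_g(1)=c_g(k)$, the concave function $t\mapsto p_gt-C_g(t)$ is non-decreasing on $[0,k]$. So $q_g$ maximizes it over all of $[0,n_g]$. Its maximizers form an interval with integer endpoints, so $\kappa_g$ is also a maximizer. By concavity, for $n\le\kappa_g$,
\[
p_gn-C_g(n)\ge\frac{n\,\pi_g(p_g)}{\kappa_g}=\frac{q_g}{\kappa_g}\,w_gn\ge(1-1/k)\,w_gn.\qedhere
\]
\end{proof}

\subsubsection*{Final Step: Proof of Theorem~\ref{thm:main}}

Let $\eps=(\ln k/k)^{1/3}$. We may assume that $\eps\le1/2$, since otherwise the claim is trivial. Put $\rho=e^{-\eps^2k/2}$. By \eqref{eq:eta},
\[
\eta=\frac{4\ln(2e/\eps)}{\eps^2k}=O(\eps).
\]

\noindent\textbf{The mechanism.} Let $X_i(p,w)$ be the set of vectors in $\prod_g[0,\E[v_i(\I)]/p_g]$ that satisfy \eqref{eq:quota}--\eqref{eq:fill} for buyer $i$ together with some rule. It is non-empty by Lemma~\ref{lem:buyer}. It is convex because the conditions are linear in $(Q,x)$. Its graph is closed because the conditions are weak inequalities between continuous functions of $(p,w,Q,x)$, and the set of rules is compact. These sets are locally bounded, so their Minkowski sum $X=\sum_iX_i$ has the same three properties.

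Apply Lemma~\ref{lem:prices} to $X$, with $V=\sum_i\E[v_i(\I)]$. We obtain prices $p$, weights $w$, caps $\kappa$, and a vector $x=\sum_ix_i$ with $x_i\in X_i(p,w)$. The mechanism uses these prices and caps. For buyer $i$ it uses a rule $Q_i$ that accompanies $x_i$.

\medskip
\noindent\textbf{Stock-outs are rare.} Condition on any history after which the adversary calls buyer $i$. Her valuation still has its prior distribution. By \eqref{eq:quota}, she buys $g$ with probability at most $x_{ig}$. Hence, for $\theta>0$, the process
\[
\exp\Big(\theta\cdot(\text{copies of $g$ sold so far})-(e^\theta-1)\sum_{i\text{ has arrived}}x_{ig}\Big)
\]
is a supermartingale. Take $\theta=-\ln(1-\eps)$. By Markov's inequality and (a),
\[
\Pr[g\text{ sells out}]\le\exp\big((e^\theta-1)(1-\eps)\kappa_g-\theta\kappa_g\big)
=\exp\big(\kappa_g(\eps+\ln(1-\eps))\big)\le\rho .
\]

\noindent\textbf{Surplus and profit.} The sold-out set that buyer $i$ meets is therefore $\rho$-sparse, and it is independent of $v_i$. Apply \eqref{eq:util} and \eqref{eq:fill} to its law. The first shows that her expected utility is at least $(1-\eta)u_i(p,\emptyset)$. The second, summed over buyers and combined with (c) and (b), shows that the expected profit is at least
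\[
(1-1/k)(1-\eps)\sum_gw_gx_g=(1-1/k)(1-\eps)^2\sum_g\pi_g(p_g).
\]
Adding surplus and profit and using \eqref{eq:dual} proves the theorem, with $\lambda=\max\{\eta,\ 2\eps+1/k\}$. \qed

\section{Stationary Mechanisms and Gross Substitutes}\label{sec:lottery}

For $0<\delta<1$, the \emph{$\delta$-lottery} draws $Z_i$ as follows. With probability $1-\delta$ set $\alpha=1$, and otherwise draw $\alpha$ uniformly from $[0,1]$. Then put each good in $Z_i$ independently with probability $1-\alpha$.

\begin{theorem}\label{thm:gs}
Consider a market of scale $k$ with $d$-bounded gross substitutes buyers. There are prices and caps for which the stationary mechanism using the $\delta$-lottery satisfies both conclusions of Theorem~\ref{thm:main} against every clairvoyant adversary, with
\[
\lambda=O\Big(\delta+\sqrt{\frac{d\log(k/\delta)}{k}}\Big).
\]
\end{theorem}

\noindent\textbf{Discussion.} Suppose that many buyers could be diverted to good $h$ by a few stock-outs. Then the lottery already diverts a fair share of them, and the price of $h$ must account for this demand. So at clearing prices, few buyers are close to being diverted to $h$. We need the same conclusion for buyers who were themselves shown only part of the shelf. This is why $\alpha$ ranges over all of $[0,1]$: a display that has been thinned once more still resembles an outcome of the lottery.

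\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:gs}.} Put
\[
z=\frac{\delta}{54dk},\qquad \eps=\sqrt{\frac{8d\ln(ek/z)}{k}} .
\]
We may assume that $d\le k$ and $\eps\le1/2$. Then $d/k\le\eps/2$. Let $X(p,w)$ consist of the single vector with entries $x_g=\sum_i\E[y_{ig}(p,Z_i)]$. Take the prices, weights and caps given by Lemma~\ref{lem:prices}, and write $\kappa(S)=\sum_{g\in S}\kappa_g$.

The \emph{data} of buyer $i$ are $(v_i,Z_i)$. Given her data, let $D_i(A)$ be her best bundle outside $A\cup Z_i$. It has at most $d$ goods. Her \emph{first choice} is $F_i=D_i(\emptyset)$, so that $\sum_i\Pr[g\in F_i]=x_g\le(1-\eps)\kappa_g$. A \emph{run} is an execution of the mechanism on some sequence of distinct buyers. Given all the data, a good is \emph{at risk} if some run sells it out. We will show that each good is at risk with probability at most $1/k$.

We begin with standard properties of gross substitutes.

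\begin{lemma}\label{lem:gs}
Almost surely, the following hold for all $A\subseteq B\subseteq\I$.
\begin{enumerate}[(i)]
\item If $D_i(A)\cap B=\emptyset$, then $D_i(B)=D_i(A)$.
\item $D_i(A)\setminus B\subseteq D_i(B)$.
\item $|D_i(A)\cap B|\le|F_i\cap B|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from uniqueness of the best bundle. Now let $a\in U=D_i(A)$ and $W=D_i(A+a)$. The utility function $f=v_i-p$ inherits the exchange property. So there is $Y\subseteq W\setminus U$ with $|Y|\le1$ and
\[
f(U)+f(W)\le f\big((U-a)\cup Y\big)+f\big((W+a)\setminus Y\big).
\]
The last term is at most $f(U)$. Uniqueness then gives $W=(U-a)\cup Y$. Thus removing a good keeps the rest of the bundle and does not increase its size. Induction gives (ii) and $|D_i(A)|\le|F_i|$. Part (iii) follows because $F_i\setminus B\subseteq D_i(A)\setminus B$.
\end{proof}

Say that buyer $i$ is \emph{$t$-close} to good $h$ if $h\in D_i(A)$ for some $A$ with $|A|\le t$.

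\begin{lemma}\label{lem:close}
For every $h$ and $t$, we have $\sum_i\Pr[i\text{ is $t$-close to }h]\le3^{t+2}\kappa_h/\delta$.
\end{lemma}

\begin{proof}
Draw $\beta$ uniformly from $[1/3,2/3]$. Form $Z_i'$ by adding each good to $Z_i$ independently with probability $1-\beta$. Let $F_i'$ be the buyer's best bundle outside $Z_i'$.

Suppose that $h\in D_i(A)$ and $|A|\le t$. With probability at least $3^{-t-1}$, all of $A$ is added and $h$ is not. In that case $h\in F_i'$, by Lemma~\ref{lem:gs}(ii). Hence $\Pr[i\text{ is $t$-close to }h]\le3^{t+1}\Pr[h\in F_i']$.

The set $Z_i'$ is generated like $Z_i$, with $\alpha\beta$ in place of $\alpha$. The variable $\alpha\beta$ has density at most $3$, both when $\alpha=1$ and when $\alpha$ is uniform. The law of $\alpha$ is at least $\delta$ times the uniform law. So $\Pr[h\in F_i']\le(3/\delta)\Pr[h\in F_i]$. Summing over $i$ proves the lemma.
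\end{proof}

\subsubsection*{Witnesses for a Stock-out}

Fix a good $g$. A \emph{script} is a sequence of blocks. Each block is a possibly empty set of triples $(i,t,r)$, where $i$ is a buyer, $t\ge1$ and $r\in\{1,\dots,d\}^t$. No buyer is named twice in a script.

A script builds a list $S$ of goods, starting from $S=(g)$. The $j$-th block \emph{processes} the $j$-th good $h$ of the list. Its triples are executed in order of buyer index. To execute $(i,t,r)$, first check that $i$ is $t$-close to $h$. Then, for $\ell=1,\dots,t$, append the $r_\ell$-th good of $D_i(S)$ to the current list $S$, using a fixed order on the goods.

The script is \emph{valid} if every check succeeds and every requested good exists. It is \emph{complete} if it is valid and has processed every good of its final list. These properties, and the list, depend only on the data of the buyers named.

\begin{lemma}\label{lem:witness}
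If $g$ is at risk, then some complete script builds a list $S$ with $\sum_i|F_i\cap S|\ge\kappa(S)$.
\end{lemma}

\begin{proof}
Take a run that sells out $g$, and let $T$ be its final sold-out set. Define the \emph{trace} $a_1,a_2,\dots$ of buyer $i$ by letting $a_j$ be the first good of $D_i(\{a_1,\dots,a_{j-1}\})\cap T$, until this set is empty. Let $A_i\subseteq T$ be the set of goods in the trace. We claim that
\begin{equation}\label{eq:trace}
D_i(B)\cap T\subseteq A_i\qquad\text{for every }B\subseteq T .
\end{equation}
Indeed, let $h\in D_i(B)\cap T$. Then $h\in D_i(T-h)$ by Lemma~\ref{lem:gs}(ii). If $h\notin A_i$, then Lemma~\ref{lem:gs}(i) gives $D_i(T-h)=D_i(A_i)$. This bundle avoids $T$, a contradiction.

Now start from $S=(g)$ and process the goods of $S$ in order. When processing $h$, scan the buyers by index. Select buyer $i$ if $h$ is the earliest good of her trace that lies in the current list, and her trace has $t\ge1$ goods outside the list. Append those $t$ goods in the order of the trace.

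This process is described by a complete script. No buyer is selected twice. A selected buyer is $t$-close to $h$, because all goods before $h$ in her trace are among the $t$ new ones. When $a_j$ is appended, the list contains $a_1,\dots,a_{j-1}$, so $a_j\in D_i(S)$ by Lemma~\ref{lem:gs}(ii).

The final list satisfies $S\subseteq T$. Moreover, any trace that meets $S$ is contained in $S$. To see this, let $h$ be its earliest good in the final list. When $h$ was processed, any missing goods of this trace were appended.

Consider a buyer who bought a good of $S$ in the run. Her purchase is $D_i(B)$ for some $B\subseteq T$. By \eqref{eq:trace} her trace meets $S$, so $A_i\subseteq S$. By \eqref{eq:trace} again, $F_i\cap T\subseteq S$. Lemma~\ref{lem:gs}(iii) now gives
\[
|D_i(B)\cap S|\le|D_i(B)\cap T|\le|F_i\cap T|=|F_i\cap S| .
\]
The left sides add up to $\kappa(S)$, since every good of $S$ sold out.
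\end{proof}

\begin{lemma}\label{lem:risk}
Each good is at risk with probability at most $1/k$.
\end{lemma}

\begin{proof}
Define the \emph{weight} of a valid script as the product of a factor $z^t$ for each triple $(i,t,r)$ and a factor $e^{-\kappa_h/k}$ for each processed good $h$.

Fix a script and condition on the data of its buyers. Suppose that it is valid but not complete, and let $h$ be the next good to process. The other buyers remain independent. So the expected total weight of the valid extensions by one block is at most the script's own weight times
\[
e^{-\kappa_h/k}\prod_i\Big(1+\sum_{t\ge1}(dz)^t\Pr[i\text{ is $t$-close to }h]\Big)
\le\exp\Big(-\frac{\kappa_h}{k}+\frac{9\kappa_h}{\delta}\sum_{t\ge1}(3dz)^t\Big)\le1 .
\]
The product is over unnamed buyers, and we used Lemma~\ref{lem:close} and $\sum_{t\ge1}(3dz)^t\le6dz=\delta/(9k)$. The empty script has weight $1$, and a complete script has no valid extension. By induction on the number of blocks, the expected total weight of all complete scripts is at most $1$.

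Again fix a script and condition on the data of its buyers, and suppose now that it is complete, with list $S$. Its weight is $z^{|S|-1}e^{-\kappa(S)/k}$. It names fewer than $|S|\le\kappa(S)/k$ buyers. They contribute at most $d|S|\le\eps\kappa(S)/2$ to $\sum_i|F_i\cap S|$. The contributions of the other buyers are independent, lie in $[0,d]$, and have total mean at most $(1-\eps)\kappa(S)$. By the Chernoff bound, the conditional probability that $\sum_i|F_i\cap S|\ge\kappa(S)$ is at most
\[
\exp\Big(-\frac{\eps^2\kappa(S)}{8d}\Big)=\Big(\frac{z}{ek}\Big)^{\kappa(S)/k}
\le\frac1k\cdot z^{|S|-1}e^{-\kappa(S)/k}.
\]
Take expectations, sum over scripts, and apply Lemma~\ref{lem:witness}.
\end{proof}

To finish the proof of the theorem, let $R_i$ be the set of goods sold out by some run that omits buyer $i$. This set is independent of her data, and it contains each good with probability at most $1/k$. So, conditional on her data, $F_i\cap R_i=\emptyset$ with probability at least $1-d/k$. In that event she buys exactly $F_i$, whatever order the adversary chooses.

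Since $Z_i=\emptyset$ with probability at least $1-\delta$, her expected utility is at least $(1-d/k)(1-\delta)\,u_i(p,\emptyset)$. The expected sales of $g$ are at least $(1-d/k)x_g$. By Lemma~\ref{lem:prices}, the expected profit is at least $(1-1/k)(1-d/k)(1-\eps)\sum_g\pi_g(p_g)$. Adding these bounds and using \eqref{eq:dual} completes the proof. \qed

\subsection{Stationary Mechanisms Do Not Suffice for XoS Buyers}

A gross substitutes buyer replaces a missing good by at most one other. An XoS buyer may replace it by several, and then a single stock-out can spread through the market. The next result shows that the responsive rules in Theorem~\ref{thm:main} cannot be replaced by a fixed lottery.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ with the following property. For every sufficiently large $k$ divisible by $4$, there are a market with $k$ free copies of each good and $6$-bounded XoS buyers, and an adaptive adversary, against which every stationary mechanism obtains at most $(1-c)\OPT$.
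\end{theorem}

\begin{proof}
Take a $3$-regular expander on $n$ vertices~\cite{HLW}, where $n$ is very large in terms of $k$. There is an absolute constant $c_0>0$ such that deleting at most $c_0n$ vertices always leaves a component with at least $n/2$ vertices. Place two goods at each vertex. Each good $h$ has two kinds of buyers, and all the values below are independent.
\begin{itemize}
\item There are $k$ \emph{casual} buyers. Each is active with probability $1/2$, and then values only $h$, uniformly in $[1,2]$.
\item There are $3k/4$ \emph{loyal} buyers, each with two clauses. One clause values $h$ uniformly in $[30,31]$. The other values each of the six goods at adjacent vertices uniformly in $[2,3]$.
\end{itemize}
The adversary first sends all casual buyers. Then, as long as possible, it picks a vertex whose two goods are sold out and whose loyal buyers have not arrived, and sends those buyers. Finally it sends everyone else. Since $\OPT\le62nk$, it suffices to prove an expected loss of $\Omega(nk)$.

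Let $b_h$ be the minimum of $k/4$ and the number of active casual buyers of $h$. Then $\E[b_h]\ge k/8$. Our benchmark gives $h$ to its loyal buyers and to its best $b_h$ casual buyers. Suppose that the mechanism fails to sell $h$ to $\ell_h$ of its loyal buyers, and sells it to $m_h$ casual buyers. Each of these loyal buyers loses at least $30-18=12$ in value. Since $m_h\le k/4+\ell_h$, additional casual buyers recover at most $2\ell_h$. So the total loss is at least
\begin{equation}\label{eq:loss}
\sum_h\big(\ell_h+\max\{b_h-m_h,0\}\big).
\end{equation}

Call $h$ \emph{open} if $p_h\le1.9$ and $\Pr[h\in Z_i]\le0.1$. If the first condition fails, then $\E[m_h]\le0.05k$. If the second fails, then $\E[\ell_h]\ge0.075k$. In either case $h$ contributes at least $0.075k$ to the expectation of \eqref{eq:loss}. We may therefore assume that at most $c_0n/2$ goods are not open.

Call a vertex \emph{blocked} if one of its goods is not open, or if some open good at an adjacent vertex lies in $Z_i$ for more than $k/2$ of its $3k/2$ loyal buyers. By Hoeffding's inequality, the second event has probability at most $6e^{-k/7}$. For large $k$, Markov's inequality shows that with probability at least $3/4$ at most $c_0n$ vertices are blocked. The unblocked vertices then have a component $K$ of size at least $n/2$.

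The set $K$ is independent of the casual buyers. A casual buyer of an open good $h$ wants it and has $h\notin Z_i$ with probability at least $0.045$. So casual buyers sell out both goods at a given vertex of $K$ with probability at least $0.045^{2k}$, independently across vertices. For large $n$, this happens somewhere in $K$ with probability at least $2/3$.

Suppose that both goods at a vertex of $K$ are sold out when its loyal buyers arrive. Each of these buyers takes every open adjacent good offered to her. Since the vertex is not blocked, all these goods sell out. By connectivity, every vertex of $K$ has both goods sold out before its loyal buyers arrive. Thus $\sum_h\ell_h\ge3nk/4$ with probability at least $1/2$.
\end{proof}

\section{Generalizations}\label{sec:general}

\subsection{Arbitrary Convex Costs}

The assumption that the first $k$ marginal costs are equal can be traded for an additive term that involves only those $k$ copies.

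\begin{corollary}
For XoS buyers, any convex costs, and any $k\ge2$ such that all $c_g(k)$ are finite, some responsive mechanism obtains expected welfare at least
\[
\Big(1-O\big((\log k/k)^{1/3}\big)\Big)\OPT-\sum_g\big(k\,c_g(k)-C_g(k)\big)
\]
against every adaptive adversary.
\end{corollary}

\begin{proof}
Raise the first $k$ marginal costs of each good $g$ to $c_g(k)$. This lowers $\OPT$ by at most the displayed sum. Apply Theorem~\ref{thm:main} to the new market. The welfare of the resulting mechanism can only be higher under the true costs.
\end{proof}

\subsection{Complements}

\begin{corollary}
Theorem~\ref{thm:main} holds for arbitrary $d$-bounded valuations, with $\lambda=O((d\log k/k)^{1/3})$.
\end{corollary}

\begin{proof}
A best bundle has at most $d$ goods. By a union bound, Lemma~\ref{lem:robust} holds with $1-d\eta$ in place of $1-\eta$, and hence so does \eqref{eq:util}. Repeat the proof with $\eps=(d\ln k/k)^{1/3}$, for which $d\eta=O(\eps)$.
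\end{proof}

\subsection{Priors with Ties}

\begin{corollary}
Theorem~\ref{thm:main} holds for all finitely supported XoS priors, provided that an indifferent buyer follows the seller's recommendation.
\end{corollary}

\begin{proof}
Let an \emph{offer} consist of a set $Z$ and a recommended bundle outside $Z$ for each valuation in the buyer's support. Call it \emph{admissible} at $p$ if every recommended bundle maximizes utility for its valuation. There are finitely many offers, and each is admissible on a closed set of prices. The purchase probabilities of an offer do not depend on $p$.

Define $X_i(p,w)$ using rules that draw admissible offers. This set is convex and has a closed graph. It is non-empty by Lemma~\ref{lem:buyer}, applied with one fixed admissible offer for each $Z$. The rest of the proof is unchanged.
\end{proof}

\end{document}
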